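\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\im}{\operatorname{im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\title{Lin's method for heteroclinic chains involving nonhyperbolic orbits and invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop Lin's method for finite and infinite heteroclinic chains whose vertices are arbitrary equilibria, arbitrary periodic orbits or compact normally hyperbolic manifolds. In addition to the usual jump at each connection, the Lin orbits have a jump in the centre directions at each vertex. We prove that these Lin orbits exist and are unique, and we expand both kinds of jumps together with their derivatives. No assumption is made on leading eigenvalues or on the way stable and unstable manifolds meet. As an application we determine, in every dimension, the global continuation curves of homoclinic orbits near a closed family of cycles between an equilibrium and a periodic orbit (EtoP cycles).
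\end{abstract}

\section{Introduction}

Lin's method reduces the search for orbits near a heteroclinic chain to a set of finite-dimensional equations. One first builds a Lin orbit, a sequence of solution pieces whose mismatches (jumps) are confined to prescribed subspaces, and then asks when all jumps vanish. The construction is due to Lin \cite{Lin90}, and the standard jump estimates to Sandstede \cite{San93}.

Knobloch and Rie\ss{} \cite[theorem 3.1]{KR} constructed Lin orbits for two connections joined at a hyperbolic periodic orbit. They expanded the jumps when these are scalar and the leading Floquet multipliers are real and simple. The most general result that we know is Rademacher's \cite{Rad10}, which builds on \cite{Rad05}. It covers all itineraries in a finite network of hyperbolic equilibria and hyperbolic periodic orbits, allows tangencies, and expands the bifurcation equations when the leading exponents are simple. Hyperbolicity of the vertices is essential in these works.

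Without hyperbolicity, particular configurations have been treated. There are results on homoclinic orbits to nonhyperbolic equilibria \cite{CL,Deng90,KK,Lin96}, on transverse homoclinic orbits to nonhyperbolic fixed points \cite{Deng92}, and on contact defects \cite{IS}. For normally hyperbolic manifolds there are shadowing theorems along transverse connections \cite{BN,DGR,GT}, and topological shadowing is known for certain nontransverse chains \cite{DSZ}.

The subject of this paper is the family
\begin{equation}\label{eq:ode}
\dot x=f(x,\lambda),\qquad f\in C^k(\R^n\times\R^m,\R^n),\quad k\ge3,
\end{equation}
with flow $\phi^t$, which for $\lambda=0$ has a finite heteroclinic network. Each vertex may be an equilibrium or periodic orbit with \emph{any} spectrum, or a compact normally hyperbolic manifold with \emph{any} internal dynamics, for instance a torus. The connections may be degenerate in any way. Our main result, theorem~\ref{thm:main}, provides a unique Lin orbit for every finite or infinite chain in the network, with constants that do not depend on the chain. Theorem~\ref{thm:jump} gives the jumps with exponentially small remainders, also for the derivatives up to order $k-2$. At hyperbolic periodic orbits we recover the Lin orbits of \cite{KR}, and we obtain their expansion for jumps of any dimension and for leading multipliers that may be complex, multiple or non-semisimple.

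The notion of a Lin orbit has to be changed for this. Near a nonhyperbolic vertex an incoming and an outgoing orbit often cannot be joined at all: no solution of $\dot y=y^2+\lambda$ passes from $y<0$ to $y>0$ if $\lambda\le0$. We therefore couple the two halves of each passage only in the hyperbolic directions and leave a \emph{centre jump} in the middle. To leading order this jump is given by the flow on the centre manifold. At a hyperbolic periodic orbit it is a phase difference, and closing it makes the transition time discrete. The decomposition of the cross-sections and the cutting of passages in the middle are taken from \cite{Lin90,San93,KR}. The estimate for half a passage is of Shilnikov type and is related to those of \cite{Deng90,GT,Sch}.

We give two applications to EtoP cycles. The first concerns the global snaking of homoclinic orbits, whose analytical description was left open in \cite{KR}. In $\R^3$ it was explained geometrically in \cite{CKKOR}, and proved in \cite{KRV} under hypotheses on the shape of the invariant manifolds. For reversible or conservative systems and their perturbations see \cite{Aou,BKLSW,KV,SX}. We show that in $\R^n$, for any hyperbolic periodic orbit, a single winding number of a regular loop of cycles decides whether there are isolas or snakes, and counts the snakes. That the winding of a phase should matter is an idea from \cite{Rad05,BKLSW,KRV,Aou}. The second application concerns a saddle-node periodic orbit. There the homoclinic orbits with $\nu$ turns accumulate like $\nu^{-2}$, in contrast to the exponential accumulation found in \cite{KR}.

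Section~\ref{sec:short} deals with a single connection, and its main statement is theorem~\ref{thm:half}. In section~\ref{sec:chain} we join the pieces, estimate the jumps, and specialize to hyperbolic periodic orbits in corollaries~\ref{cor:per} and~\ref{cor:floquet}. The applications, theorems~\ref{thm:snake} and~\ref{thm:sn}, are in section~\ref{sec:appl}.

\section{Lin's method along a single connection}\label{sec:short}

All vertices will be reduced to the following type.

\begin{hyp}\label{hyp:nh}
For $\lambda=0$, $M$ is a compact invariant $C^k$ manifold without boundary. Along $M$ the tangent bundle of the phase space has a continuous invariant splitting $TM\oplus E^s\oplus E^u$. There are numbers with $0<k\beta<\min\{\alpha^s,\alpha^u\}$ such that, uniformly on $M$ as $t\to\infty$,
\[
\|D\phi^t|_{E^s}\|=o(e^{-\alpha^st}),\qquad
\|D\phi^{-t}|_{E^u}\|=o(e^{-\alpha^ut}),\qquad
\|D\phi^{\pm t}|_{TM}\|=o(e^{\beta t}).
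\]
\end{hyp}

We use the following facts from \cite{Fen} and \cite[theorem 4.1]{HPS}. Every $C^k$ vector field that is $C^1$-close to $f(\cdot,0)$ has a nearby manifold which satisfies the hypothesis with the same rates and contains all invariant sets in a fixed neighbourhood of $M$. Its local stable manifold consists of the points whose forward orbits stay nearby. It is of class $C^k$ and tangent to $TM\oplus E^s$. Each of its points approaches, at the rate $e^{-\alpha^st}$, the orbit of a base point on the invariant manifold, and the base point depends continuously on the point. The same holds in backward time. Appending $\dot\lambda=0$ shows that the manifolds $M_\lambda$ and $W^{s/u}_{\loc,\lambda}$ are $C^k$ jointly in $\lambda$.

Embed $M$ in some $\R^d$, and approximate $E^s,E^u$ by $C^k$ bundles $N^s,N^u$, realized in $M\times\R^d$. Take tubular coordinates modelled on $N^s\oplus N^u$ and subtract the functions whose graphs are the local stable and unstable manifolds. This gives coordinates $(y^c,y^s,y^u)$, with $y^c\in M$ and $y^{s/u}\in N^{s/u}_{y^c}$, which are $C^k$ in $(x,\lambda)$ and in which
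\[
W^s_{\loc,\lambda}=\{y^u=0\},\qquad W^u_{\loc,\lambda}=\{y^s=0\}.
\]
We write $Q^{s/u}(x)$ for the orthogonal projection of $\R^d$ onto $N^{s/u}_{y^c(x)}$. The \emph{tube} of $M$ is $V=\{|y^s|,|y^u|<\delta\}$, where $\delta$ is fixed in section~\ref{sec:half}.

A hyperbolic equilibrium or periodic orbit satisfies hypothesis~\ref{hyp:nh} with arbitrarily small $\beta$. The next lemma takes care of all others.

\begin{lem}\label{lem:complete}
Let $\gamma$ be any equilibrium or periodic orbit for $\lambda=0$. Suppose that none of its eigenvalues or Floquet exponents has real part in $[-\alpha^s,\alpha^u]\setminus\{0\}$, and let $0<k\beta<\min\{\alpha^s,\alpha^u\}$. Then a neighbourhood $\mathcal U$ of $\gamma$ can be identified with an open subset of an $n$-manifold, and $f|_{\mathcal U}$ can be extended to a $C^k$ family on that manifold, such that hypothesis~\ref{hyp:nh} holds for some $M\supset\gamma$.
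\end{lem}

Thus $M$ is a compactified centre manifold. We call it a \emph{completion} of $\gamma$.

Now let $q$ be a nonconstant solution for $\lambda=0$ that tends to a vertex as $t\to-\infty$ and to a vertex as $t\to\infty$. Fix $t_0$ so large that the solutions near $q$ which lie in the local stable manifold at time $t_0$ satisfy $|y^s|<\delta/2$ for $t\ge t_0$, and likewise in backward time. Let $W^s_\lambda$ and $W^u_\lambda$ be the pieces near $q(0)$ of $\phi^{-t_0}(W^s_{\loc,\lambda})$ and $\phi^{t_0}(W^u_{\loc,\lambda})$. If $q$ tends to a nonhyperbolic $\gamma$, we also require $q(t)\in\mathcal U$ for the corresponding times $|t|\ge t_0$. Solutions are then computed with $f$ up to time $\pm t_0$ and with the extension afterwards. They solve \eqref{eq:ode} as long as they remain in $\mathcal U$.

Let $\Sigma=q(0)+Y$ be a hyperplane transverse to $q$, and decompose
\[
Y=U\oplus W^+\oplus W^-\oplus Z,\quad
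Y\cap T_{q(0)}W^s_0=U\oplus W^+,\quad Y\cap T_{q(0)}W^u_0=U\oplus W^-.
\]
The traces of $W^s_\lambda$ and $W^u_\lambda$ in $\Sigma$ have $C^k$ parametrizations
\[
p^\pm(\zeta^\pm)=q(0)+u+w^\pm+h^\pm(\zeta^\pm),\qquad \zeta^\pm=(u,w^\pm,\lambda)\in U\times W^\pm\times\R^m,
\]
where $h^\pm\in W^\mp\oplus Z$, and $h^\pm$ and $D_{(u,w^\pm)}h^\pm$ vanish at $0$. Products carry the maximum norm. For either sign, every point of $\Sigma$ near $q(0)$ is uniquely of the form $p^\pm(\zeta^\pm)+v^\pm$ with $v^\pm\in W^\mp\oplus Z$. We denote by $x^\pm$ the solution starting at this point, and by $\bar x^\pm$ the solution starting at $p^\pm(\zeta^\pm)$.

The following lemma is standard in Lin's method; compare \cite[theorem 2.1]{KR}.

\begin{lem}\label{lem:section}
There is $C_0>1$ with the following property. If $\rho$ is small and $|u|,|\lambda|,|v^\pm|<\rho/C_0$, then the condition $x^-(0)-x^+(0)\in Z$ has exactly one solution $w=(w^+,w^-)$ with $|w|\le\rho$. It is a $C^k$ function $w=\mathbf w(u,\lambda,v^+,v^-)$.

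Write $q^\pm=q^\pm(u,\lambda)$ for the solutions belonging to $v^+=v^-=0$, and put $\xi^\infty(u,\lambda)=q^-(0)-q^+(0)$. Then
\begin{equation}\label{eq:section}
x^-(0)-x^+(0)=\xi^\infty(u,\lambda)+J(u,\lambda)(v^--v^+)+\mathcal Q[v,v],\qquad v=(v^+,v^-).
\end{equation}
Here the bilinear map $\mathcal Q$ is a $C^{k-2}$ function of $(u,\lambda,v)$, and $J$ is the projection of $W^+\oplus W^-\oplus Z$ onto $Z$ along $\im D_{w^+}p^+\oplus\im D_{w^-}p^-$, taken at $q^\pm(0)$.
\end{lem}

\begin{proof}
The $W^+\oplus W^-$-component of $x^-(0)-x^+(0)$ has the derivative $w\mapsto w^--w^+$ at the origin, so the implicit function theorem applies. The variation of the difference with $v$ is $D_{w^-}p^-\delta w^-+\delta v^--D_{w^+}p^+\delta w^+-\delta v^+$. It lies in $Z$ and is therefore unchanged by $J$. Taylor's formula gives \eqref{eq:section}.
\end{proof}

Next we prescribe the unstable coordinate of $x=x^+$ at a late time $\omega$. We drop the superscript $+$, and $M$ is the vertex approached in forward time. A function of $\omega$ and further variables is called \emph{tame} if it is $C^{k-1}$ and its derivatives of order $j$ are bounded by $Ce^{j\beta\omega}$ for $0\le j\le k-1$. Tameness is preserved by products, by outer composition with maps that have bounded derivatives, and by substituting such maps for variables other than $\omega$.

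\begin{thm}\label{thm:half}
There are $\rho_0,\rho_1,\Omega>0$ such that for $|\zeta|<\rho_0$, $\omega>\Omega$ and $b\in\R^d$ with $|b|<\rho_1$ there is exactly one $v\in W^-\oplus Z$ with $|v|<\rho_0$ and
\begin{description}
\item[$(B)$] $x(t)\in V$ for $t\in[t_0,\omega]$, \quad $y^u(x(\omega))=Q^u(x(\omega))\,b$.
\end{description}
Locally in $(\zeta,\omega)$ there are matrix functions $\mathcal V,\mathcal C$ of $(\zeta,\omega,b)$ such that
\[
v=\mathcal V\,b,\qquad y^c(x(\omega))=y^c(\bar x(\omega))+\mathcal C\,b .
\]
With $S(\zeta,\omega,b):=y^s(x(\omega))$, the functions
\[
e^{\alpha^u\omega}\mathcal V,\qquad \mathcal C,\qquad e^{\alpha^s\omega}S,\qquad y^c(\bar x(\omega))
\]
are tame, with uniform constants. The same holds for $x^-$ in backward time, with $s$ and $u$ interchanged.
\end{thm}

We put $K^+(\zeta^+,\omega):=\mathcal V(\zeta^+,\omega,0)$. Differentiating $(B)$ at $b=0$ shows that $K^+b$ is the unique vector of $W^-\oplus Z$ with
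\begin{equation}\label{eq:K}
Dy^u(\bar x^+(\omega))\,\Phi^+(\omega,0)\,K^+b=Q^u(\bar x^+(\omega))\,b,
\end{equation}
where $\Phi^+$ is the transition matrix of the variational equation along $\bar x^+$. Thus $K^+$ is globally defined. It plays the role of the decaying solutions of the adjoint equation in the classical theory. We define $K^-$ in the same way in backward time.

\subsection{Nonhyperbolic vertices --- the proof of lemma~\ref{lem:complete}}

\begin{proof}[\unskip\nopunct]
Let $\gamma$ have period $T>0$. Split the normal space $\R^{n-1}$ into the centre part and the hyperbolic part of the monodromy. In a real Jordan basis the monodromy is $\mathcal M_0e^{TN}$. Here $\mathcal M_0$ is orthogonal on the centre part, and $N$ is nilpotent, vanishes on the hyperbolic part and commutes with $\mathcal M_0$. Rescaling the basis makes $N$ as small as we wish without changing $\mathcal M_0$.

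On the vector bundle $(\R\times\R^{n-1})/\{(\theta+T,y)\sim(\theta,\mathcal M_0y)\}$ consider the field $f_0=\partial_\theta$. A Floquet frame identifies a neighbourhood of $\gamma$ with a neighbourhood of the zero section, so that $f(\cdot,0)$ becomes
\[
\dot\theta=1+O(|y|),\qquad \dot y=Ny+O(|y|^2).
\]
To keep the field $C^k$ we use a $C^\infty$ frame that is $C^2$-close to the Floquet frame. This changes $N$ by a $C^1$-small function of $\theta$. After a magnification of $y$, the field $f(\cdot,0)$ is as $C^1$-close to $f_0$ as we wish on a fixed compact neighbourhood of the zero section. Let $\chi$ be a fixed smooth function that is supported there and equals $1$ near the zero section, and put $\tilde f=f_0+\chi\,(f-f_0)$.

Now replace the centre factor of the fibre, if it is nontrivial, by its one-point compactification. Since $\mathcal M_0$ is orthogonal on this factor, $f_0$ extends smoothly, and hence so does $\tilde f$. The set where the hyperbolic part of $y$ vanishes is a compact manifold on which $f_0$ generates isometries. It satisfies hypothesis~\ref{hyp:nh} for $f_0$. By persistence, $\tilde f(\cdot,0)$ has such a manifold $M$, and $M$ contains the invariant set $\gamma$.

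For an equilibrium the argument is the same. Write the linearization as $A_0+N$, with $A_0$ skew-symmetric on the centre part and $N$ small, and take $f_0(y)=A_0y$.
\end{proof}

\subsection{Half a passage --- the proof of theorem~\ref{thm:half}}\label{sec:half}

\begin{proof}[\unskip\nopunct]
\emph{Step 1: one time step.}
Fix a finite atlas of $M$ with orthonormal frames of $N^s$ and $N^u$, all with bounded derivatives up to order $k$, such that each point lies in some chart together with a ball of fixed radius. In a chart we write $z=(y^c,y^s)$ and $y=y^u$. Let $\Delta\in[\tau,3\tau]$. The sets $\{y^u=0\}$ and $\{y^s=0\}$ are locally invariant. By Hadamard's lemma, in a pair of charts $\phi^\Delta$ therefore has the form
\[
(z,y)\mapsto(F(z,y),\,B(z,y)\,y),
\]
and the $y^s$-component of $F$ is $A(z,y)\,y^s$. Here $F\in C^k$ and $A,B\in C^{k-1}$, also with respect to $(\Delta,\lambda)$.

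On $M$, for $\lambda=0$, the matrix $D_zF$ is block triangular. Its diagonal blocks are $o(e^{\beta\Delta})$ and $A=o(e^{-\alpha^s\Delta})$, and $B^{-1}=o(e^{-\alpha^u\Delta})$. We first take $\tau$ large. Then we use the norm $|z|=|y^c|+\kappa|y^s|$ with $\kappa$ large, which makes the off-diagonal block small. Finally we take $\delta$ and $|\lambda|$ small. In this way we obtain
\begin{equation}\label{eq:step}
\|D_zF\|\le\tfrac12e^{\beta\Delta},\qquad \|A\|\le\tfrac12e^{-\alpha^s\tau},\qquad \|B^{-1}\|\le\tfrac12e^{-\alpha^u\tau}
\end{equation}
on all boxes $\{|y^c-y^c_0|,|y^s|,|y^u|<\delta\}$ with $y^c_0\in M$. We arrange the same for the reversed flow. These choices depend only on $M$.

\emph{Step 2: the orbit $\bar x$.}
We work near a fixed pair $(\zeta_*,\omega_*)$, and no constant will depend on this pair. Put $t_j=t_0+j\tau$ for $j<N$ and $t_N=\omega$, where $N$ is such that $t_N-t_{N-1}\in(\tau,3\tau)$. At time $t_j$ we use a box around the point $\bar x(t_j)$ belonging to $(\zeta_*,\omega_*)$. Then $\bar x(t_j)=(\bar z_j,0)$ and $\bar z_{j+1}=F_j(\bar z_j,0)$. We claim that
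\[
|D^l\bar z_j|\le Ce^{l\beta t_j},\qquad 1\le l\le k,
\]
for the derivatives with respect to $(\zeta,\omega)$. Indeed, if this holds for the orders below $l$, the chain rule and \eqref{eq:step} give
\[
|D^l\bar z_{j+1}|\le\tfrac12e^{\beta(t_{j+1}-t_j)}|D^l\bar z_j|+Ce^{l\beta t_j},
\]
and the claim follows by induction on $j$.

In step 3 we measure $\zeta$ in the norm $e^{\beta\omega_*}|\zeta|$, and we call a function \emph{uniformly smooth} if its derivatives of orders $0,\dots,k-1$ are then bounded independently of $N$. All $\bar z_j$ are uniformly smooth, and uniformly smooth functions are tame.

\emph{Step 3: existence and estimates.}
Let $x(t_j)=(z_j,y_j)$. Since $W^-\oplus Z$ is a complement of $T_{q(0)}W^s_0$, the map $v\mapsto y_0$ is a local diffeomorphism that fixes $0$. For small $\rho_0$ the initial condition is therefore equivalent to
\[
v=H(\zeta,y_0)\,y_0,\qquad z_0=\bar z_0+G(\zeta,y_0)\,y_0,
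\]
with $C^{k-1}$ matrix functions $G,H$. The end condition in $(B)$ reads $y_N=R(z_N)b$, where $R$ is the transpose of the frame of $N^u$. Put
\[
\varepsilon_j=e^{-\alpha^u\tau(N-j)},\qquad z_j=\bar z_j+\varepsilon_j\hat z_j,\qquad y_j=\varepsilon_j\hat y_j .
\]
Let $F_j'$ and $F_j''$ be the averages of $D_zF_j$ and $D_yF_j$ over the segment from $(\bar z_j,0)$ to $(z_j,y_j)$. The problem becomes
\[
\hat z_0=G\hat y_0,\qquad
\hat z_{j+1}=e^{-\alpha^u\tau}(F_j'\hat z_j+F_j''\hat y_j),\qquad
\hat y_j=e^{\alpha^u\tau}B_j^{-1}\hat y_{j+1},\qquad
\hat y_N=Rb .
\]
For $X=(\hat z_j,\hat y_j)_{j=0}^N$ this is an equation
\begin{equation}\label{eq:fix}
X=\mathcal L(X)X+\mathcal R(X)\,b .
\end{equation}
By \eqref{eq:step} and $3\beta<\alpha^u$, the matrices $e^{-\alpha^u\tau}F_j'$ and $e^{\alpha^u\tau}B_j^{-1}$ have norm at most $\frac12$. The matrices $G$ and $F_j''$ are bounded. With the norm $\|X\|=\max_j\max\{|\hat z_j|/\kappa',|\hat y_j|\}$ and $\kappa'$ large we get $\|\mathcal L\|\le\frac34$.

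Because $\varepsilon_j\le1$, the operators $\mathcal L$ and $\mathcal R$ are uniformly smooth in $(X,\zeta,\omega)$ on a ball $\|X\|\le\rho_2$. If first $\rho_2$ and then $\rho_1$ is small, the right-hand side of \eqref{eq:fix} maps this ball into its interior and has Lipschitz constant at most $\frac78$. Its fixed point is uniformly smooth in $(\zeta,\omega,b)$ by implicit differentiation. Moreover,
\[
X=(\mathrm{id}-\mathcal L(X))^{-1}\mathcal R(X)\,b
\]
is a uniformly smooth operator applied to $b$. Since $v=\varepsilon_0H\hat y_0$ and $z_N=\bar z_N+\hat z_N$, this proves the statements on $\mathcal V$ and $\mathcal C$. The solution stays within $C|b|$ of $\bar x$, hence in $V$, and $|v|<\rho_0$.

Finally, $y^s_N=A_{N-1}\cdots A_0\,y^s_0$, and all factors are uniformly smooth. A derivative of order at most $k-1$ falls on at most $k-1$ factors. By \eqref{eq:step} it is bounded by
\[
CN^{k-1}\big(\tfrac12e^{-\alpha^s\tau}\big)^{N-k+1}\le Ce^{-\alpha^s\omega}.
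\]
This proves the statement on $S$.

\emph{Step 4: uniqueness.}
Let $x$ be any solution with $|v|<\rho_0$ that satisfies $(B)$. The norm $|y^u|$ does not depend on the chart, so \eqref{eq:step} gives $|y^u(x(t_j))|\le\varepsilon_j|b|$. Consequently $|z_0-\bar z_0|\le C_1\varepsilon_0|b|$. If $|z_j-\bar z_j|\le C_1\varepsilon_j|b|$, then $x(t_j)$ lies in the $j$th box, and
\[
|z_{j+1}-\bar z_{j+1}|\le\tfrac12e^{3\beta\tau}C_1\varepsilon_j|b|+C\varepsilon_j|b|\le C_1\varepsilon_{j+1}|b|,
\]
provided $C_1\ge2C$. For small $\rho_1$ the solution thus corresponds to a point of the ball $\|X\|\le\rho_2$, where the fixed point is unique.
\end{proof}

\section{Joining the connections of an arbitrary chain}\label{sec:chain}

A \emph{network} consists of finitely many vertices and finitely many connections $q$ as in section~\ref{sec:short}. Each vertex satisfies hypothesis~\ref{hyp:nh}, possibly after completion, and we take one $t_0$ for all connections. A \emph{chain} is a sequence $(q_i)_{i\in I}$ of these connections, where $I\subset\Z$ is a finite or infinite interval and $q_i$ runs from $M_i$ to $M_{i+1}$. Repetitions are allowed. The vertex $M_i$ is \emph{inner} if $i-1,i\in I$. Objects that belong to $q_i$ or $M_i$ carry the index $i$.

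The \emph{data} of a Lin orbit are $\lambda$, vectors $u_i\in U_i$, and a time $\omega_i$ for each inner vertex. At the ends of the chain, if there are any, we put $\omega_i=\infty$.

\begin{defn}
A Lin orbit with given data is a family of solutions $x_i^-$ on $[-\omega_i,0]$ and $x_i^+$ on $[0,\omega_{i+1}]$, $i\in I$, with the following properties.
\begin{description}
\item[$(N)$] $x_i^\pm(0)=p_i^\pm(u_i,w_i^\pm,\lambda)+v_i^\pm$ with $|w_i^\pm|,|v_i^\pm|\le\rho$. Moreover $x_i^-(t)\in V_i$ for $t\le-t_0$, and $x_i^+(t)\in V_{i+1}$ for $t\ge t_0$.
\item[$(J)$] $\Xi_i:=x_i^-(0)-x_i^+(0)\in Z_i$.
\item[$(C)$] At each inner vertex the points $X^+=x_{i-1}^+(\omega_i)$ and $X^-=x_i^-(-\omega_i)$ satisfy
\[
y^u(X^+)=Q^u(X^+)\,y^u(X^-),\qquad y^s(X^-)=Q^s(X^-)\,y^s(X^+).
\]
\end{description}
The centre jump at an inner vertex is $\Theta_i:=y^c(X^+)-y^c(X^-)$.
\end{defn}

The equation $\Theta_i=0$ says that two points of $M_i$ coincide, so it amounts to $\dim M_i$ scalar conditions. Together with $(C)$ it is equivalent to $X^+=X^-$.

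\begin{thm}\label{thm:main}
For every network there are $\rho,c,\Omega>0$ such that the following holds for every chain in it. For all data with
\[
|\lambda|<c,\qquad \sup_i|u_i|<c,\qquad \inf_i\omega_i>\Omega
\]
there is exactly one Lin orbit. In the supremum norm, its initial values are $C^{k-2}$ functions of the data, and their derivatives are bounded independently of the chain. If $I$ is finite, they are $C^{k-1}$.

Consequently, the solutions of \eqref{eq:ode} that can be cut into pieces satisfying $(N)$, with data in this range, are exactly the Lin orbits for which
\begin{equation}\label{eq:bif}
\Xi_i=0\quad\text{and}\quad\Theta_i=0\quad\text{for all }i.
\end{equation}
At completed vertices only solutions that remain in $\mathcal U$ are counted, on both sides of this correspondence.
\end{thm}

By uniqueness, a periodic chain with periodic data has a periodic Lin orbit. We prove the theorem by first solving $(C)$ at each vertex and then solving $(J)$ in all sections at once.

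For each vertex we fix numbers $a^s,a^u$ with $0<a^{s/u}<\alpha^{s/u}-(k-1)\beta$, and we put
\[
\epsilon^s=e^{-a^s\omega},\qquad \epsilon^u=e^{-a^u\omega},\qquad \epsilon=\epsilon^s+\epsilon^u .
\]
For equilibria and periodic orbits, $a^{s/u}$ can be taken as close as we wish to the moduli of the real parts of the leading stable and unstable exponents. We set $\epsilon_i^{s/u}=0$ if $M_i$ is not an inner vertex.

We write $g=\cO_j(\eta)$ if $g$ and its derivatives up to order $j$ are bounded pointwise by $C\eta$, and $\cO$ stands for $\cO_{k-2}$. The mean value formula gives the following rule. If $g=\cO_{k-1}(\eta)$, and the arguments $\sigma,\sigma'$ have bounded derivatives with $\sigma-\sigma'=\cO(\eta')$, then
\begin{equation}\label{eq:mv}
g(\sigma)-g(\sigma')=\cO(\eta\eta').
\end{equation}

\subsection{The flow near a vertex}

Consider one inner vertex. Let $x^+$ belong to the incoming and $x^-$ to the outgoing connection.

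\begin{lem}\label{lem:pass}
Let $|\zeta^\pm|<\rho_0$, with the same $\lambda$ in both, and let $\omega$ be large. There is exactly one pair $v^\pm$ with $|v^\pm|<\rho_0$ such that $x^\pm(\pm t)\in V$ for $t\in[t_0,\omega]$ and $(C)$ holds. As functions of $(\zeta^+,\zeta^-,\omega)$,
\begin{align}
v^+&=\cO_{k-1}\big((\epsilon^u)^2\big),& v^+&=K^+y^u(\bar x^-(-\omega))+\cO\big((\epsilon^u)^2\epsilon\big),\label{eq:vp}\\
v^-&=\cO_{k-1}\big((\epsilon^s)^2\big),& v^-&=K^-y^s(\bar x^+(\omega))+\cO\big((\epsilon^s)^2\epsilon\big).\label{eq:vm}
\end{align}
The two leading terms are $\cO_{k-1}((\epsilon^u)^2)$ and $\cO_{k-1}((\epsilon^s)^2)$. The functions
\begin{equation}\label{eq:yc}
e^{\alpha^u\omega}\big(y^c(x^+(\omega))-y^c(\bar x^+(\omega))\big),\qquad
e^{\alpha^s\omega}\big(y^c(x^-(-\omega))-y^c(\bar x^-(-\omega))\big)
\end{equation}
are tame.
\end{lem}

\begin{proof}
For any such pair put $b^s=y^s(x^+(\omega))$ and $b^u=y^u(x^-(-\omega))$. By \eqref{eq:step} both are smaller than $\rho_1/2$ when $\omega$ is large. Condition $(C)$ says that $x^+$ satisfies $(B)$ with $b=b^u$, and that $x^-$ satisfies the backward condition with $b=b^s$. By theorem~\ref{thm:half} the problem is therefore equivalent to
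\[
b^s=S^+(\zeta^+,\omega,b^u),\qquad b^u=S^-(\zeta^-,\omega,b^s).
\]
The right-hand sides are $\cO_{k-1}(\epsilon^s)$ and $\cO_{k-1}(\epsilon^u)$. Hence they define a contraction of $\{|b^s|,|b^u|\le\rho_1/2\}$, and the fixed point has bounded derivatives up to order $k-1$. Inserting it into the right-hand sides shows that $e^{\alpha^s\omega}b^s$ and $e^{\alpha^u\omega}b^u$ are tame. This gives \eqref{eq:yc} and the bound on $v^+=\mathcal V^+b^u$.

We have $y^u(\bar x^-(-\omega))=S^-(0)$, where only the argument $b$ is displayed. Thus the leading term in \eqref{eq:vp} is a product of two factors $\cO_{k-1}(\epsilon^u)$, and
\[
v^+-K^+S^-(0)=\big(\mathcal V^+(b^u)-\mathcal V^+(0)\big)b^u+K^+\big(S^-(b^s)-S^-(0)\big).
\]
By \eqref{eq:mv} the two terms on the right are $\cO((\epsilon^u)^3)$ and $\cO((\epsilon^u)^2\epsilon^s)$. The proof of \eqref{eq:vm} is symmetric.
\end{proof}

\subsection{The coupling in the sections --- the proof of theorem~\ref{thm:main}}

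\begin{proof}[\unskip\nopunct]
Fix $\rho<\rho_0$ as in lemma~\ref{lem:section} for all connections of the network, and let $c=\rho/C_0$. By lemma~\ref{lem:pass}, conditions $(N)$ and $(C)$ are equivalent to $|w_i|\le\rho$ together with
\[
v_i^+=v^+(\zeta_i^+,\zeta_{i+1}^-,\omega_{i+1}),\qquad v_i^-=v^-(\zeta_{i-1}^+,\zeta_i^-,\omega_i).
\]
At an end of the chain the corresponding solution stays in the tube forever, which means $v_i^\pm=0$. For large $\Omega$ all $|v_i^\pm|$ are smaller than $c$. By lemma~\ref{lem:section}, condition $(J)$ is then equivalent to
\begin{equation}\label{eq:chainfix}
w_i=\mathbf w_i(u_i,\lambda,v_i^+,v_i^-),\qquad i\in I.
\end{equation}
The right-hand side maps the closed ball of radius $\rho$ in $\ell^\infty$ into itself. Its $i$th component depends on $w$ only through $w_{i-1},w_i,w_{i+1}$. By \eqref{eq:vp} and \eqref{eq:vm} its Lipschitz constant is at most $C\sup_i\epsilon_i^2$, which is below $\frac12$ for large $\Omega$. This proves existence and uniqueness.

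Each component depends on boundedly many variables and has uniformly bounded derivatives up to order $k-1$. The map is therefore $C^{k-2}$ on $\ell^\infty$ with bounded derivatives, and it is $C^{k-1}$ if $I$ is finite. The implicit function theorem gives the same for the fixed point. All constants come from the finitely many connections and pairs of connections of the network.

A true solution that is cut into pieces satisfying $(N)$ satisfies $(J)$, $(C)$ and \eqref{eq:bif} trivially. Conversely, \eqref{eq:bif} makes all pieces of a Lin orbit fit together.
\end{proof}

\begin{rem}\label{rem:bc}
At an end of the chain, $\omega=\infty$ can be replaced in the existence and uniqueness statement by the boundary condition of \cite{KR}. It requires $x^+(\omega)-q^+(\omega)-a$ to be tangent to the stable manifold at $q^+(\omega)$, for a fixed time $\omega$ and a small vector $a$. By the implicit function theorem this is equivalent to $v^+=v^+(u,w^+,\lambda,a)$, where $v^+$ and $D_{w^+}v^+$ vanish at the origin. Hence \eqref{eq:chainfix} is still a contraction of the ball if first $\rho$ and then $c$ and $|a|$ are small.
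\end{rem}

\subsection{Jump estimates}

In the next theorem $q_i^\pm$, $\xi_i^\infty$ and $J_i$ are evaluated at $(u_i,\lambda)$, and $K_i^\pm$ is given by \eqref{eq:K} along $q_i^\pm$. Terms that involve $\omega=\infty$ are zero. Derivatives are taken with respect to all data in the supremum norm, and the constants do not depend on the chain.

\begin{thm}\label{thm:jump}
Put $r_i=\epsilon_{i-1}^2+\epsilon_i+\epsilon_{i+1}^2$. The Lin orbit of theorem~\ref{thm:main} satisfies
\begin{align}
\Xi_i={}&\xi_i^\infty+J_iK_i^-(\omega_i)\,y^s\big(q_{i-1}^+(\omega_i)\big)-J_iK_i^+(\omega_{i+1})\,y^u\big(q_{i+1}^-(-\omega_{i+1})\big)\notag\\
&+\cO\big((\epsilon_i^s)^2r_i+(\epsilon_{i+1}^u)^2r_{i+1}\big),\label{eq:Xi}\\[1ex]
\Theta_i={}&y^c\big(\bar x_{i-1}^+(\omega_i)\big)-y^c\big(\bar x_i^-(-\omega_i)\big)+\cO(\epsilon_i).\label{eq:Theta}
\end{align}
The second and third terms in \eqref{eq:Xi} are $\cO((\epsilon_i^s)^2)$ and $\cO((\epsilon_{i+1}^u)^2)$. The solutions $\bar x_i^\pm$ lie in the stable and unstable manifolds, and
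\begin{equation}\label{eq:base}
\bar x_i^\pm(0)-q_i^\pm(0)=\cO(e_i),\qquad x_i^\pm(0)-q_i^\pm(0)=\cO(e_i),\qquad e_i:=(\epsilon_i^s)^2+(\epsilon_{i+1}^u)^2 .
\end{equation}
\end{thm}

\begin{proof}
The fixed point of \eqref{eq:chainfix} has bounded derivatives, so the estimates of lemma~\ref{lem:pass} survive its substitution. This gives \eqref{eq:Theta} and $v_i^\pm=\cO(e_i)$. By \eqref{eq:mv} we get $w_i-\mathbf w_i(u_i,\lambda,0,0)=\cO(e_i)$, and hence \eqref{eq:base}. From \eqref{eq:section},
\[
\Xi_i=\xi_i^\infty+J_i(v_i^--v_i^+)+\cO(e_i^2).
\]
We insert \eqref{eq:vp} for $v_i^+$. In its leading term we replace $\bar x_i^+$ and $\bar x_{i+1}^-$ by $q_i^+$ and $q_{i+1}^-$. By \eqref{eq:mv} this costs $\cO((\epsilon_{i+1}^u)^2(e_i+e_{i+1}))$. We treat $v_i^-$ in the same way. Now $e_i+e_{i+1}\le r_{i+1}$ and $e_{i-1}+e_i\le r_i$. In particular $e_i^2\le(\epsilon_i^s)^2r_i+(\epsilon_{i+1}^u)^2r_{i+1}$, and \eqref{eq:Xi} follows.
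\end{proof}

The solutions $\bar x_{i-1}^+$ and $\bar x_i^-$ approach the orbits of their base points exponentially. Up to an exponentially small error, $\Theta_i=0$ therefore says that the flow on the vertex carries the incoming base point to the outgoing one in time $2\omega_i$. We keep $\bar x^\pm$ in \eqref{eq:Theta}, instead of $q^\pm$, because the flow on the vertex can amplify the difference \eqref{eq:base} when $\omega_i$ is much larger than its neighbours.

\subsection{Hyperbolic periodic orbits}

At a hyperbolic equilibrium $\Theta_i$ vanishes identically. Now let the vertex be a hyperbolic periodic orbit $P_\lambda$ of minimal period $T=T(\lambda)$. Let $\theta\in\R/\Z$ be a $C^k$ function of $(y^c,\lambda)$ with $\dot\theta=1/T$ on $P_\lambda$. We lift it continuously along the solutions $x^\pm$.

On $W^s_{\loc,\lambda}$ the function $\theta(\phi^1x)-\theta(x)-1/T$ vanishes where $y^s=0$. It therefore equals $g(x,\lambda)\,y^s(x)$ with $g\in C^{k-1}$. We sum this identity over the points $\bar x^+(t+j)$, $j\ge0$, and use theorem~\ref{thm:half} with $b=0$. Together with the same argument in backward time, this yields $C^{k-1}$ asymptotic phases $\vartheta^\pm(\zeta^\pm)$ with
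\begin{equation}\label{eq:phase}
\theta(\bar x^\pm(\pm\omega))=\vartheta^\pm\pm\omega/T+\cO_{k-1}(\epsilon).
\end{equation}
The centre jump vanishes exactly when $\theta(x^+(\omega))-\theta(x^-(-\omega))$ is an integer $\nu$. We then say that the orbit makes $\nu$ turns.

\begin{cor}\label{cor:per}
At any set of inner vertices that are hyperbolic periodic orbits, prescribe sufficiently large integers $\nu_i$ instead of the times $\omega_i$. Then there is exactly one Lin orbit that has no centre jump at these vertices and makes $\nu_i$ turns there. Theorems~\ref{thm:main} and~\ref{thm:jump} remain valid with respect to the remaining data. In \eqref{eq:Xi} one may replace $\omega_i$ by
\[
\bar\omega_i=\tfrac12T_i(\lambda)\big(\nu_i+\vartheta_i^--\vartheta_{i-1}^+\big),
\]
with the phases evaluated on $q_i^-$ and $q_{i-1}^+$.
\end{cor}

\begin{proof}
In the setting of lemma~\ref{lem:pass}, by \eqref{eq:yc} and \eqref{eq:phase} the condition for $\nu$ turns reads
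\begin{equation}\label{eq:nu}
2\omega/T+\vartheta^+(\zeta^+)-\vartheta^-(\zeta^-)+\cO_{k-1}(\epsilon)=\nu .
\end{equation}
The left-hand side is strictly increasing in $\omega$, so there is exactly one solution. Put $\bar\omega=\frac T2(\nu+\vartheta^--\vartheta^+)$, as a function of $\zeta^\pm$. Its derivatives are $O(\nu)$. Powers of $\nu$ are harmless, since all estimates also hold with slightly larger $a^{s/u}$. Implicit differentiation thus gives $\omega=\bar\omega+\cO_{k-1}(\epsilon)$.

We substitute this into \eqref{eq:vp} and \eqref{eq:vm}. By \eqref{eq:mv} these estimates remain true as functions of $\zeta^\pm$, with $\bar\omega$ in the leading terms. The proofs of theorem~\ref{thm:main}, \eqref{eq:Xi} and \eqref{eq:base} used nothing else about this vertex.
\end{proof}

For a chain of two connections $q_l,q_r$, corollary~\ref{cor:per} and remark~\ref{rem:bc} give theorem 3.1 of \cite{KR}. In that case the jumps can be written in terms of Floquet multipliers.

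\begin{cor}\label{cor:floquet}
Let $q_l,q_r$ be joined at a hyperbolic periodic orbit, and let $\mu>1$ be the smallest modulus of its unstable multipliers for $\lambda=0$. Let $L_u(\lambda)$ be the inverse of the monodromy, restricted to the generalized eigenspace of the multipliers that continue those of modulus $\mu$. For small $c$ there are $\varrho<1/\mu$ and $C^{k-2}$ functions $\mathbf A$ (matrix valued) and $\mathbf B$ (vector valued) such that
\[
\Xi_l=\xi_l^\infty(u_l,\lambda)+\mathbf A(u_l,\lambda)\,L_u(\lambda)^{\nu}\,\mathbf B(u_r,\lambda)+\cO(\varrho^\nu).
\]
The analogous formula, with the leading stable multipliers, holds for $\Xi_r$.
\end{cor}

\begin{proof}
Choose $a^{s/u}$ close to the leading exponents. Then the remainder in \eqref{eq:Xi} is $\cO(\varrho^\nu)$, and it remains to expand $K^+(\bar\omega)\,y^u(q_r^-(-\bar\omega))$. For bounded $t$ and $x$ near $P_\lambda$ put
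\[
G^t(x)=\int_0^1\partial_{y^u}(y^u\circ\phi^{-t})(y^c,y^s,\sigma y^u)\,d\sigma\;Q^u(x).
\]
Then $y^u(\phi^{-t}x)=G^t(x)y^u(x)$, and \eqref{eq:K} gives $K^+(t'+t)=K^+(t')\,G^t(q_l^+(t'+t))$.

Let $\gamma_0$ be the point of $P_\lambda$ with phase $0$, and put $t_j^\pm=(j\mp\vartheta^\pm)T$. By \eqref{eq:phase}, the points $q_l^+(t_j^+)$ and $q_r^-(-t_j^-)$ equal $\gamma_0+\cO(\varkappa^j)$ for some $\varkappa<1$. Hence $K_j=K^+(t_j^+)$ and $y_j=y^u(q_r^-(-t_j^-))$ satisfy, for $j\ge j_0$,
\[
K_{j+1}=K_j(L+E_j),\qquad y_{j+1}=(L+E_j')y_j,\qquad E_j,E_j'=\cO(\varkappa^j).
\]
Here $L=G^T(\gamma_0)$ represents the inverse monodromy on the unstable space. Let $\Pi$ be its spectral projection belonging to $L_u$.

By theorem~\ref{thm:half}, $K_j$ and $y_j$ are $\cO(\mu_1^{-j})$, where $\mu_1<\mu$ is as close to $\mu$ as we wish. So $K_jE_j$ and $E_j'y_j$ are $\cO(\varrho_1^j)$ for some $\varrho_1<1/\mu$, which we take larger than the moduli of the other eigenvalues of $L$. Variation of constants gives
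\[
y_j=L_u^j\mathbf B+\cO(\varrho_1^j),\qquad
\mathbf B=L_u^{-j_0}\Pi y_{j_0}+\sum_{i\ge j_0}L_u^{-i-1}\Pi E_i'y_i ,
\]
and in the same way $K_j=\mathbf A'L_u^j\Pi+\cO(\varrho_1^j)$.

Let $j=\lfloor\nu/2\rfloor$ and $j'=\nu-j$. Then $t:=\bar\omega-t_j^+=t_{j'}^--\bar\omega$ is bounded together with its derivatives. Since $G^t(\phi^t\gamma_0)G^{-t}(\gamma_0)=Q^u(\gamma_0)$, we obtain
\[
K^+(\bar\omega)\,y^u(q_r^-(-\bar\omega))
=K_j\big(Q^u(\gamma_0)+\cO(\varkappa^j)\big)y_{j'}
=\mathbf A'L_u^\nu\mathbf B+\cO(\varrho^\nu).
\]
Take $\mathbf A=-J_l\mathbf A'$.
\end{proof}

\section{Application to EtoP cycles}\label{sec:appl}

In this section $E$ is a hyperbolic equilibrium and $P$ is a periodic orbit. The orbit $q_l$ connects $E$ to $P$, and $q_r$ connects $P$ to $E$. The solutions of \eqref{eq:bif} for the chain $(q_l,q_r)$ are the 1-homoclinic orbits to $E$ near this cycle.

\subsection{Snakes and isolas in arbitrary dimension}

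Let $E_\lambda$ and $P_\lambda$ be hyperbolic and depend continuously on $\lambda$ in an open subset of $\R^m$. Choose spheres $S^u_\lambda\subset W^u(E_\lambda)$ and $S^s_\lambda\subset W^s(E_\lambda)$ that are transverse to the flow, meet every nonconstant orbit of these manifolds once, and are $C^k$ in $\lambda$. Both cycles and homoclinic orbits are represented by points of the manifold
\[
\mathcal S=\{(\lambda,x_l,x_r):\ x_l\in S^u_\lambda,\ x_r\in S^s_\lambda\}.
\]
A point is a cycle if $x_l\in W^s(P_\lambda)$ and $x_r\in W^u(P_\lambda)$. It is a homoclinic orbit if $x_r=\phi^{\mathcal T}(x_l)$ for some \emph{flight time} $\mathcal T$.

We apply section~\ref{sec:chain} at a given cycle, after shifting its parameter value to $0$. The cycle is \emph{regular} if $\xi^\infty=(\xi_l^\infty,\xi_r^\infty)$, as a function of $(u_l,u_r,\lambda)$, has a surjective derivative at $0$. This allows tangencies that are unfolded by the parameters. For each connection, $\dim U-\dim Z=\dim W^u+\dim W^s-n-1$. The sum over both connections is $-1$, so near a regular cycle the zeros of $\xi^\infty$ form a manifold of dimension $m-1$.

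\begin{hyp}\label{hyp:Gamma}
$\Gamma\subset\mathcal S$ is a compact connected $C^1$ manifold of dimension $m-1$, without boundary, which consists of regular cycles. The convergence of their connections to $P_\lambda$ is uniform on $\Gamma$.
\end{hyp}

For $\sigma=(\lambda,x_l,x_r)\in\Gamma$ let $\vartheta(\sigma)\in\R/\Z$ be the asymptotic phase of $x_r$ minus that of $x_l$. It does not depend on the choice of the origin on $P_\lambda$. The set
\[
\widetilde\Gamma=\{(\sigma,L)\in\Gamma\times\R:\ L\equiv\vartheta(\sigma)\bmod1\}
\]
is a covering space of $\Gamma$.

We choose, in this order, a small $\delta_1$, a large $t_1$ and a small neighbourhood $\mathcal N$ of $\Gamma$ in $\mathcal S$. A \emph{1-homoclinic orbit near $\Gamma$} is a homoclinic orbit in $\mathcal N$ such that $\phi^t(x_l)$ is within $\delta_1$ of $P_\lambda$ for $t_1\le t\le\mathcal T-t_1$. Its \emph{length} is $\mathcal T/T(\lambda)$.

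\begin{thm}\label{thm:snake}
Assume hypothesis~\ref{hyp:Gamma}. There are $a,L_0>0$ and an injective $C^{k-2}$ immersion $h:\widetilde\Gamma\cap\{L>L_0\}\to\mathcal S$ with the following properties.
\begin{enumerate}
\item $h(\sigma,L)$ is a 1-homoclinic orbit near $\Gamma$ of length $L+\cO(e^{-aL})$, and $h(\sigma,L)=\sigma+\cO(e^{-aL})$.
\item Every 1-homoclinic orbit near $\Gamma$ of length greater than $L_0+1$ lies in the image of $h$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\sigma_0\in\Gamma$ and write $u=(u_l,u_r)$. Let $\iota(u,\lambda)\in\mathcal S$ be the point determined by $\lambda$ and the orbits $q_l^-$ and $q_r^+$. This is an embedding, because $(u_l,w_l^-,u_r,w_r^+,\lambda)$ are local coordinates on $\mathcal S$. By uniform convergence, $\Gamma$ is contained in $\iota(\{\xi^\infty=0\})$ near $\sigma_0$. Both sets are manifolds of dimension $m-1$, so they agree near $\sigma_0$. In particular $\Gamma$ is $C^k$, and there is a $C^k$ retraction $\mathsf r$ of a neighbourhood onto $\Gamma$. By regularity, $(\xi^\infty,\mathsf r\circ\iota)$ is a local diffeomorphism.

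Let $\iota_\nu(u,\lambda)$ be the point determined by the pieces $x_l^-$ and $x_r^+$ of the Lin orbit with $\nu$ turns. By corollary~\ref{cor:per}, \eqref{eq:Xi} and \eqref{eq:base},
\[
(\Xi_l,\Xi_r,\mathsf r\circ\iota_\nu)=(\xi^\infty,\mathsf r\circ\iota)+\cO(e^{-a\nu})
\]
for some $a>0$. Since $k-2\ge1$, the inverse function theorem applies uniformly in $\nu$. For all $\sigma$ in a neighbourhood $\Gamma'$ of $\sigma_0$ and all large $\nu$, the system
\[
\Xi_l=0,\qquad \Xi_r=0,\qquad \mathsf r\circ\iota_\nu=\sigma
\]
has exactly one solution in a fixed neighbourhood of $0$. It defines a homoclinic orbit $h_\nu(\sigma)=\sigma+\cO(e^{-a\nu})$.

The flight time of this orbit is $2\omega$ plus the times from $S^u_\lambda$ to $\Sigma_l$ and from $\Sigma_r$ to $S^s_\lambda$. By \eqref{eq:nu} its length is therefore $\nu+\hat\vartheta(\sigma)+\cO(e^{-a\nu})$, where $\hat\vartheta$ is a real lift of $\vartheta$ on $\Gamma'$.

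Cover $\Gamma$ by finitely many such sets $\Gamma'$, each with its closure inside a larger set of the same kind. Take $\delta_1$ so small that the $\delta_1$-neighbourhood of $P_\lambda$ lies in all the corresponding tubes. Take $t_1$ so large that all the solutions $\bar x^\pm$ involved are within $\delta_1/2$ of $P_\lambda$ from the time $t_1$ on, counted from the spheres. Then $h_\nu(\sigma)$ is a 1-homoclinic orbit near $\Gamma$ for large $\nu$. Conversely, if $\mathcal N$ is small, every long 1-homoclinic orbit near $\Gamma$ in $\mathsf r^{-1}(\sigma)$, $\sigma\in\Gamma'$, satisfies $(N)$ with data in the above neighbourhood of $0$. By theorem~\ref{thm:main} it equals $h_\nu(\sigma)$ for some $\nu$.

Thus, for $(\sigma,L)\in\widetilde\Gamma$ with $L$ large, $\mathsf r^{-1}(\sigma)$ contains exactly one 1-homoclinic orbit near $\Gamma$ whose length differs from $L$ by less than $\frac14$. We call it $h(\sigma,L)$. This definition does not refer to the local constructions, and locally $h(\sigma,\nu+\hat\vartheta(\sigma))=h_\nu(\sigma)$. Statements 1 and 2 follow. The identity $\mathsf r(h(\sigma,L))=\sigma$ shows that $h$ is an immersion, and together with the length it shows that $h$ is injective.
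\end{proof}

\begin{cor}\label{cor:snake}
Let $m=2$, so that $\Gamma$ is a circle, and let $\mathsf w$ be the degree of $\vartheta:\Gamma\to\R/\Z$. Apart from orbits of bounded length, the 1-homoclinic orbits near $\Gamma$ form the following curves in $\mathcal S$.
\begin{enumerate}
\item If $\mathsf w=0$, they form a sequence of disjoint closed curves (isolas) that converge to $\Gamma$.
\item If $\mathsf w\ne0$, they form exactly $|\mathsf w|$ disjoint curves (snakes). Each of them runs around $\Gamma$ infinitely often, approaches it exponentially, and gains $|\mathsf w|$ turns around $P$ in each circuit.
\end{enumerate}
\end{cor}

\begin{proof}
Parametrize $\Gamma$ by $s\in\R/\Z$, and lift $\vartheta$ so that $\hat\vartheta(s+1)=\hat\vartheta(s)+\mathsf w$. Then $\widetilde\Gamma$ is the union of the curves $s\mapsto(s\bmod1,\ \hat\vartheta(s)+\nu)$, $\nu\in\Z$. For $\mathsf w=0$ they are closed and disjoint. For $\mathsf w\ne0$ they are unbounded, and two of them coincide if their indices are congruent modulo $\mathsf w$ and are disjoint otherwise. Now apply theorem~\ref{thm:snake}.
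\end{proof}

In the scenario of \cite{KR,KRV} one connection exists along an arc in the parameter plane. The other one exists in two copies, which merge in tangencies at the two ends of the arc. These cycles form a circle $\Gamma$ whose projection to the parameter plane covers the arc twice. For $\mathsf w\ne0$ the projection of a snake therefore moves back and forth along the arc while approaching it, which is the behaviour observed there.

\subsection{Homoclinic orbits near a saddle-node periodic orbit}

Now let $m=1$. Suppose that for $\lambda=0$ the Poincar\'e map of $P$ has the simple multiplier $1$ and no other multiplier on the unit circle. Suppose also that on the centre manifold it has the form
\begin{equation}\label{eq:sn}
\eta\mapsto\eta+a_1\lambda+a_2\eta^2+O(\lambda^2+|\lambda\eta|+|\eta|^3),\qquad a_1,a_2>0 .
\end{equation}
Let $M$ be a completion of $P$; it is two-dimensional. We assume that $q_l$ and $q_r$ are transverse intersections of the invariant manifolds of $E$ and $M$, and that they do not lie in the strong stable and the strong unstable manifold of $P$, respectively. Then $Z_l=Z_r=\{0\}$, and the dimension count gives $U_l=U_r=\{0\}$. The centre jump is thus the only bifurcation equation.

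\begin{thm}\label{thm:sn}
For every large integer $\nu$ there is a value $\lambda_\nu>0$ for which \eqref{eq:ode} has a 1-homoclinic orbit to $E$ with $\nu$ turns along $P$, and
\[
\lim_{\nu\to\infty}\nu^2\lambda_\nu=\frac{\pi^2}{a_1a_2}.
\]
\end{thm}

\begin{proof}
Near $P$ we use coordinates $(\theta,\eta)$ on $M_\lambda$ in which $\dot\theta=1/T+O(|\eta|+|\lambda|)$ and $\dot\eta=O(\eta^2+|\lambda|)$, and in which \eqref{eq:sn} is the return map to $\theta=0$. Put
\[
\omega=\tfrac12\nu T\hat\omega,\qquad \lambda=\frac{\hat\lambda^2}{a_1a_2\nu^2},
\]
with $(\hat\omega,\hat\lambda)$ in a small closed square around $(1,\pi)$. Let $(\theta^\pm,\eta^\pm)$ be the centre coordinates of the two ends of the Lin orbit at the vertex $M$. By lemma~\ref{lem:pass} they differ by exponentially small terms from those of the orbits of the base points of $\bar x_l^+$ and $\bar x_r^-$. By \eqref{eq:base} these base points converge, as $\nu\to\infty$, to those of $q_l$ and $q_r$. The orbits of the latter tend to $P$ without lying on it, so they have $\eta<0$ and $\eta>0$, respectively.

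The forward orbit is estimated by the classical passage-time calculation. Put
\[
\varphi=\operatorname{arccot}\Big(-\eta\sqrt{a_2/(a_1\lambda)}\Big)\in(0,\pi),\qquad
\frac{d\varphi}{d\eta}=\frac{\sqrt{a_1a_2\lambda}}{a_1\lambda+a_2\eta^2}.
\]
Initially $\varphi=o(1)$. By \eqref{eq:sn}, one turn increases $\varphi$ by $(\hat\lambda/\nu)(1+O(|\eta|+\sqrt\lambda))$, and it takes the time $T+O(|\eta|+\lambda)$. For each $\eta_0>0$ only boundedly many turns have $\eta<-\eta_0$, and $\eta\le C/\nu$ as long as $\varphi\le3\pi/4$. At time $\omega$ the orbit has therefore made $\nu\hat\omega/2+o(\nu)$ turns, and $\varphi=\hat\lambda\hat\omega/2+o(1)$. The backward orbit is treated symmetrically. Hence, uniformly on the square,
\[
\Big(\frac{\theta^+-\theta^--\nu}{\nu},\ a_2\nu\,(\eta^+-\eta^-)\Big)\longrightarrow
\Big(\hat\omega-1,\ -2\hat\lambda\cot\frac{\hat\lambda\hat\omega}{2}\Big).
\]
The limit has only the zero $(1,\pi)$ in the square, and this zero is nondegenerate. The left-hand side is continuous, so by the Brouwer degree it has a zero for large $\nu$, and these zeros tend to $(1,\pi)$. At such a zero $\Theta=0$. If $t_0$ is large, both halves of the passage remain in $\mathcal U$, so theorem~\ref{thm:main} yields a homoclinic orbit of \eqref{eq:ode}.
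\end{proof}

\section{Conclusions and outlook}

With one additional jump at each vertex, Lin's method no longer requires hyperbolic equilibria or periodic orbits. The hyperbolic directions are eliminated uniformly along chains of any length. What remains are the equations \eqref{eq:bif}, which couple the splitting of the connections to the flow on the vertices. For EtoP cycles this gave the global continuation curves of the long 1-homoclinic orbits near any regular closed family of cycles, in any dimension.

The reduction does not solve the centre equations, which are as complicated as the dynamics on the vertices. It also does not cover vertices such as horseshoes, unless they lie in a normally hyperbolic manifold. A natural next problem is to combine the two applications and to follow a snake along a loop of cycles on which the periodic orbit itself bifurcates.

\begin{thebibliography}{99}
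\bibitem{Aou} T. Aougab, M. Beck, P. Carter, S. Desai, B. Sandstede, M. Stadt and A. Wheeler, Isolas versus snaking of localized rolls, \emph{J. Dynam. Differential Equations} 31 (2019) 1199--1222.
\bibitem{BKLSW} M. Beck, J. Knobloch, D. J. B. Lloyd, B. Sandstede and T. Wagenknecht, Snakes, ladders, and isolas of localized patterns, \emph{SIAM J. Math. Anal.} 41 (2009) 936--972.
\bibitem{BN} S. Bolotin and P. Negrini, Shilnikov lemma for a nondegenerate critical manifold of a Hamiltonian system, arXiv:1308.4604.
\bibitem{CKKOR} A. R. Champneys, V. Kirk, E. Knobloch, B. E. Oldeman and J. D. M. Rademacher, Unfolding a tangent equilibrium-to-periodic heteroclinic cycle, \emph{SIAM J. Appl. Dyn. Syst.} 8 (2009) 1261--1304.
\bibitem{CL} S.-N. Chow and X.-B. Lin, Bifurcation of a homoclinic orbit with a saddle-node equilibrium, \emph{Differential Integral Equations} 3 (1990) 435--466.
\bibitem{DGR} A. Delshams, M. Gidea and P. Rold\'an, Transition map and shadowing lemma for normally hyperbolic invariant manifolds, arXiv:1204.1507.
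\bibitem{DSZ} A. Delshams, A. Simon and P. Zgliczy\'nski, Shadowing of non-transversal heteroclinic chains, arXiv:1701.08193.
\bibitem{Deng90} B. Deng, Homoclinic bifurcations with nonhyperbolic equilibria, \emph{SIAM J. Math. Anal.} 21 (1990) 693--720.
\bibitem{Deng92} B. Deng, The transverse homoclinic dynamics and their bifurcations at nonhyperbolic fixed points, \emph{Trans. Amer. Math. Soc.} 331 (1992) 15--53.
\bibitem{Fen} N. Fenichel, Persistence and smoothness of invariant manifolds for flows, \emph{Indiana Univ. Math. J.} 21 (1971) 193--226.
\bibitem{GT} V. Gelfreich and D. Turaev, Arnold diffusion in a priori chaotic symplectic maps, \emph{Comm. Math. Phys.} 353 (2017) 507--547; arXiv:1406.2945.
\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Mathematics 583, Springer, 1977.
\bibitem{IS} M. Ivanov and B. Sandstede, Truncation of contact defects in reaction-diffusion systems, arXiv:2301.04071.
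\bibitem{KK} J. Klaus and J. Knobloch, Bifurcation of homoclinic orbits to a saddle-center in reversible systems, \emph{Internat. J. Bifur. Chaos} 13 (2003) 2603--2622.
\bibitem{KR} J. Knobloch and T. Rie\ss, Lin's method for heteroclinic chains involving periodic orbits, \emph{Nonlinearity} 23 (2010) 23--54; theorem numbers refer to arXiv:0903.4902v1.
\bibitem{KRV} J. Knobloch, T. Rie\ss{} and M. Vielitz, Nonreversible homoclinic snaking, \emph{Dyn. Syst.} 26 (2011) 335--365; arXiv:1011.6546.
\bibitem{KV} J. Knobloch and M. Vielitz, Non-conservative perturbations of homoclinic snaking scenarios, \emph{J. Differential Equations} 260 (2016) 517--566.
\bibitem{Lin90} X.-B. Lin, Using Melnikov's method to solve Silnikov's problems, \emph{Proc. Roy. Soc. Edinburgh A} 116 (1990) 295--325.
\bibitem{Lin96} X.-B. Lin, Homoclinic bifurcations with weakly expanding center manifolds, \emph{Dynamics Reported} 5 (1996) 99--189.
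\bibitem{Rad05} J. D. M. Rademacher, Homoclinic orbits near heteroclinic cycles with one equilibrium and one periodic orbit, \emph{J. Differential Equations} 218 (2005) 390--443.
\bibitem{Rad10} J. D. M. Rademacher, Lyapunov--Schmidt reduction for unfolding heteroclinic networks of equilibria and periodic orbits with tangencies, \emph{J. Differential Equations} 249 (2010) 305--348; arXiv:0907.3660.
\bibitem{San93} B. Sandstede, \emph{Verzweigungstheorie homokliner Verdopplungen}, PhD thesis, Universit\"at Stuttgart, 1993.
\bibitem{SX} B. Sandstede and Y. Xu, Snakes and isolas in non-reversible conservative systems, \emph{Dyn. Syst.} 27 (2012) 317--329.
\bibitem{Sch} S. Schecter, Exchange lemmas 1: Deng's lemma, \emph{J. Differential Equations} 245 (2008) 392--410.
\end{thebibliography}

\end{document}
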